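# The homological determinant of a Hecke symmetry for arbitrary $q$ and in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the homological determinant of every closed Hecke symmetry, over every field and for every nonzero parameter $q$. The quantum symmetric and exterior algebras are always Gorenstein. The cohomology of Manin's Koszul complex is always nonzero and finite-dimensional, and it is one-dimensional exactly when these algebras are Koszul. We give a closed Hecke symmetry with $q=\sqrt{-1}$ for which they are not Koszul, answering a question of Skryabin. The positive results extend to Hecke objects of moderate growth in any braided tensor category.

## 1. Introduction

Let $V$ be a finite-dimensional vector space over a field $\Bbbk$, and let $q\in\Bbbk^\times$. A *Hecke symmetry* is an operator $R$ on $V\otimes V$ satisfying
$$R_1R_2R_1=R_2R_1R_2,\qquad (R+1)(R-q)=0.$$
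It is *closed* if its half-adjoint $R^\sharp:V^*\otimes V\to V\otimes V^*$ is invertible. Equivalently, $R$ is a nondegenerate tensor in $\operatorname{End}V\otimes\operatorname{End}V$. In [H1], closedness is part of the definition. If $R$ is closed, then $V$ is a comodule over a coquasitriangular Hopf algebra $H_R$ whose braiding on $V\otimes V$ is $R$ [Ha, Sch].

Put $U=V^*$ and identify $(V\otimes V)^*$ with $U\otimes U$ by the nested pairing. Let $J=\operatorname{Ker}(R-q)$ and $I=J^\perp=\operatorname{Im}(R^*-q)$. Define
$$\Lambda=T(V)/(J),\qquad S=T(U)/(I),\qquad \Upsilon_j=\Lambda_j^*=\bigcap_{i}U^{\otimes (i-1)}\otimes I\otimes U^{\otimes (j-i-1)}.$$
There are two Koszul complexes.

* **Manin's complex** has terms $K^{j,l}=\Lambda_j\otimes S_l$. Its differential $d:K^{j,l}\to K^{j+1,l+1}$ inserts the canonical element of $V\otimes U$ in the middle and multiplies. When $q$-symmetrizers exist, this is the complex of [H1]. The definition by quotient algebras, as in [LS], makes sense for all $q$.
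* **Priddy's complex** has terms $L_{j,l}=S_l\otimes\Upsilon_j$. Its differential $\partial:L_{j,l}\to L_{j-1,l+1}$ multiplies the first tensor factor of $\Upsilon_j$ into $S$. The algebra $S$, or equivalently $\Lambda$, is Koszul if and only if the only homology of $L$ is $H_{0,0}(L)=\Bbbk$ [PP, Ch. 2].

Write $H^{j,l}(K)$ for the cohomology at $K^{j,l}$. The problem studied in [H1] is whether the total cohomology $H(K)$ is one-dimensional. If it is, it defines a group-like element of $H_R$, the *homological determinant*.

### Previous results

Gurevich [G] treated even Hecke symmetries, and Lyubashenko and Sudbery [LS] treated Hecke sums of even and odd ones. Phùng Hô Hai [H1] proved one-dimensionality for $q=1$ in characteristic zero, and for a dense set of $q$ in an algebraic family over $\mathbb C$. He later proved it for every closed Hecke symmetry in characteristic zero with $q$ not a nontrivial root of unity [H2, Cor. 4.4]. The cohomology is then located at the birank of $R$. This is the strongest result on $H(K)$ that I know of.

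Skryabin studied the algebras for arbitrary $q$ and $\Bbbk$.

* They are Koszul under the *one-dimensional source condition* [S1, Thm. 3.1]. This requires every indecomposable summand of every Hecke algebra module $V^{\otimes r}$ to be a summand of a module induced from a one-dimensional module of a parabolic subalgebra.
* Suppose that $\Lambda$ is finite-dimensional with one-dimensional top component. Then $\Lambda$ is Frobenius [S3, Thm. 2.8], and the symmetric algebra is Gorenstein under the stronger trivial source condition [S1, Thm. 4.5].
* He gave a non-closed symmetry violating the one-dimensional source condition, and asked whether every closed Hecke symmetry satisfies it [S1, Introduction].

As in [S1], a connected graded algebra $A$ is called *Gorenstein* if the total graded space $\operatorname{Ext}_A(\Bbbk,A)$ is one-dimensional.

### New results

**Theorem A.** *Let $R$ be a closed Hecke symmetry over any field, with any $q\neq0$.*

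1. *The algebras $S$ and $\Lambda$ are Gorenstein. The space $D=\operatorname{Ext}_S(\Bbbk,S)$ is a one-dimensional $H_R$-comodule.*
2. *Let $m$ be the cohomological degree of $D$ and $n-m$ its internal degree. Then $m,n\ge0$, and for all $j,l$ there are isomorphisms of comodules*
$$H^{j,l}(K)\cong D\otimes H_{j-m,\,n-l}(L)^*.$$
*In particular $H^{m,n}(K)\cong D$.*
3. *The spaces $H(K)$ and $H(L)$ are finite-dimensional. Hence the product of Hilbert series $P_S(t)P_\Lambda(-t)$ is a polynomial.*
4. *$H(K)$ is one-dimensional if and only if $\Lambda$ is Koszul.*

Thus a homological determinant $D$ always exists. By part 4 and [S1, Thm. 3.1], it is the whole of $H(K)$ whenever the one-dimensional source condition holds, including at roots of unity and in positive characteristic. The next theorem shows that it need not be the whole of $H(K)$ in general.

**Theorem B.** *Suppose that $\operatorname{char}\Bbbk\ne2$ and that $i\in\Bbbk$ satisfies $i^2=-1$. There is a closed Hecke symmetry with $q=i$ and $\dim V=4$ such that $\dim H^{2,2}(K)\ge32$ and $\Lambda$ is not Koszul. In particular, Skryabin's question has a negative answer.*

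Under the assumptions on $\Bbbk$ and $q$ in [H1, H2], the algebra $\Lambda$ is Koszul, and $(m,n)$ is the birank by the nonvanishing theorem [H1, Thm. 1]. In general $(m,n)$ is defined by Theorem A. I do not compare it with the birank that [S2] defines from Hilbert series under the source condition.

## 2. The categorical statement

Let $\mathcal C$ be a $\Bbbk$-linear abelian rigid braided monoidal category, with objects of finite length and $\operatorname{End}(\mathbf 1)=\Bbbk$. The tensor product is exact, $\mathbf 1$ is simple, and a tensor product of nonzero objects is nonzero [EGNO, Ch. 4]. Algebras, modules and complexes are taken in the ind-completion of $\mathcal C$. The braiding is denoted by $c$. On complexes it includes the usual sign for homological degrees.

We use $\mathrm{ev}:W^*\otimes W\to\mathbf 1$ and $\mathrm{db}:\mathbf 1\to W\otimes W^*$, with $(W\otimes Z)^*=Z^*\otimes W^*$. Naturality of the braiding gives
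$$(1_W\otimes c_{W^*,Z})(\mathrm{db}\otimes1_Z)=(c_{W,Z}^{-1}\otimes1_{W^*})(1_Z\otimes\mathrm{db}),\tag{1}$$
$$(\mathrm{ev}\otimes1_Z)(1_{W^*}\otimes c_{W,Z}^{-1})=(1_Z\otimes\mathrm{ev})(c_{W^*,Z}\otimes1_W).\tag{2}$$

Fix $V\in\mathcal C$ and put $R=c_{V,V}$. Suppose we are given a subobject $J\subset V\otimes V$ with
$$\operatorname{Im}(R+1)\subset J\subset\operatorname{Ker}(R-q).$$
This forces the Hecke relation, and it determines $J$ unless $q=-1$. Put $U=V^*$, $\rho=c_{U,U}=R^*$ and $I=J^\perp$. Then
$$\operatorname{Im}(\rho-q)\subset I\subset\operatorname{Ker}(\rho+1).\tag{3}$$

Define $\Lambda,S,\Upsilon,K,L$ as in §1. Let $S^\vee=\bigoplus_l S_l^*$, with $S_l^*$ in internal degree $-l$. It is a right $S$-module. Put
$$\mathcal T=\operatorname{Tor}^S(S^\vee,\mathbf 1),$$
computed by the bar complex.

**Theorem C.** *Assume that*
$$\operatorname{length}(V^{\otimes r}\otimes U^{\otimes r})<r!\quad\text{for some } r\geq 1.\tag{G}$$
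*Then $\mathcal T$ is an invertible object. It lies in a single homological degree $m$ and a single internal degree $m-n$, with $n\geq0$. For $D=\mathcal T^*$ we have*
$$H^{j,l}(K)\cong D\otimes H_{j-m,\,n-l}(L)^*,\qquad c_{D,D}=(-1)^nq^{(m-n)(m-n+1)/2}.$$
*Moreover $H(K)$ and $H(L)$ have finite length, and $\operatorname{Tor}^\Lambda(\Lambda^\vee,\mathbf 1)$ is invertible.*

For $q=1$, this attaches an invertible Berezinian to every object of a symmetric tensor category of moderate growth, in any characteristic.

We show in §3 that $H(K)\neq0$, and in §4 that $\mathcal T$ is zero or invertible. A spectral sequence joins these two facts in §5.

## 3. Nonvanishing

**Proposition 1.** *If (G) holds, then $H(K)\ne0$.*

The proof combines a freeness argument in the spirit of Dade's lemma with the comparison of factorial and exponential growth used by Deligne [D].

*Proof.* Suppose that $K$ is acyclic, and fix $r$. Form the braided tensor product algebra
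$$E=\Lambda^{\otimes r}\otimes S^{\otimes r},$$
graded by $\mathbb N^{2r}$. Let $x_i:V\to E$ and $\xi_j:U\to E$, for $1\le i,j\le r$, be the inclusions of generators. Juxtaposition of maps into $E$ means their tensor product followed by multiplication. Put
$$\theta_{ij}=(x_i\xi_j)\circ\mathrm{db}:\mathbf 1\to E.$$
These elements have distinct multidegrees. They act on $E$ by left multiplication.

*Each $\theta_{ij}$ has square zero and acts exactly.* In the braided tensor product $\Lambda\otimes S$, left multiplication by $\mathrm{db}$ equals $(-1)^kd$ on $\Lambda_k\otimes S$. This follows from (1), because composing the multiplication of $\Lambda$ with $R^{-1}$ changes its sign. Moreover $E$ is a free left module over the copy of $\Lambda\otimes S$ generated by $x_i,\xi_j$. Indeed, multiplying the $2r$ factors of $E$ in any order is a composite of braidings, hence an isomorphism.

*Relations.* By (1), for all indices,
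$$\theta_{ij}\theta_{kl}=(x_ix_k\xi_j\xi_l)\circ(R^{-1}\otimes1)\circ\mathrm{db}_{V\otimes V}.$$
Now let $i<k$ and $j<l$. We have
$$x_kx_i=(x_ix_k)R,\quad \xi_l\xi_j=(\xi_j\xi_l)\rho,\quad (x_ix_i)R=-x_ix_i,\quad(\xi_j\xi_j)\rho=q\,\xi_j\xi_j.$$
Also $(1\otimes\rho)\mathrm{db}_{V\otimes V}=(R\otimes1)\mathrm{db}_{V\otimes V}$ and $R=qR^{-1}+q-1$. Therefore
$$\theta_{il}\theta_{ij}=-\theta_{ij}\theta_{il},\qquad \theta_{kj}\theta_{ij}=q\,\theta_{ij}\theta_{kj},\qquad\theta_{kj}\theta_{il}=\theta_{il}\theta_{kj},$$
$$\theta_{kl}\theta_{ij}=q\,\theta_{ij}\theta_{kl}+(q-1)\theta_{il}\theta_{kj}.$$

List the $\theta_{ij}$ as $\vartheta_1,\dots,\vartheta_{r^2}$ in order of nonincreasing $j-i$. In the last relation, $\theta_{il}$ precedes both $\theta_{ij}$ and $\theta_{kl}$. Consequently all $\vartheta_t$ act on the quotients
$$M_s=E\Big/\sum_{u\le s}\vartheta_uE,$$
and for $t>s$ the operators $\vartheta_s,\vartheta_t$ commute on $M_{s-1}$ up to a nonzero scalar.

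*For $t>s$, the operator $\vartheta_t$ acts exactly on $M_s$.* We have proved this for $s=0$. If it holds for $s-1$, we have an exact sequence
$$0\to M_s\xrightarrow{\ \vartheta_s\ }M_{s-1}\to M_s\to0.\tag{4}$$
Up to rescaling the differential on the first term, this is a sequence of complexes for $\vartheta_t$. The middle complex is acyclic, so for every multidegree $\alpha$,
$$H(M_s,\vartheta_t)_\alpha\cong H(M_s,\vartheta_t)_{\alpha+\deg\vartheta_t-\deg\vartheta_s}.$$
The vector $\deg\vartheta_t-\deg\vartheta_s$ has a negative coordinate. Iterating the isomorphism therefore leads outside $\mathbb N^{2r}$, where the homology is zero. This completes the induction.

Thus (4) is exact for every $s$. Let $P_M$ denote the generating series of the lengths of the multihomogeneous components of $M$. Then
$$P_E=P_{M_{r^2}}\cdot\prod_{i,j=1}^r(1+y_iz_j).$$
The first factor has nonnegative coefficients and constant term $1$. The coefficient of $y_1\cdots y_rz_1\cdots z_r$ in the second factor is $r!$. Hence $V^{\otimes r}\otimes U^{\otimes r}$ has length at least $r!$. As $r$ was arbitrary, this contradicts (G). ∎

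## 4. Invertibility

For $a\in\mathbb Z$, put $\gamma_a=(-1)^aq^{a(a-1)/2}$, so that $\gamma_{a+1}=-q^a\gamma_a$.

**Proposition 2.** *If $\mathcal T\ne0$, then $\mathcal T$ is an invertible object lying in a single homological degree $m$ and a single internal degree $-a$. Its self-braiding in $\mathcal C$ is $(-1)^m\gamma_a$.*

The idea is that each point of $\mathbb P^1$ gives an embedding $U\to U\oplus U$, and hence a map from the analogous Tor object of $S\otimes S$ to $\mathcal T\otimes\mathcal T$. These maps form sections of line bundles on $\mathbb P^1$, and their values at $0$ and $\infty$ differ by the braiding.

*Proof.* **Step 1: universal maps.** Let $\varepsilon:P\to\mathbf 1$ be the bar resolution, so that $P=S\otimes T$ with $T_p=S_+^{\otimes p}$. The map $\varepsilon$ is a homotopy equivalence of the underlying complexes of objects. Put
$$X=S^\vee\otimes_SP=S^\vee\otimes T.$$
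Let $X^a$ be its summand of internal degree $-a$, and let $\mathcal T^a=H(X^a)$. From now on we regard $X^a$ as a complex placed in internal degree zero.

Inserting $\mathrm{db}:\mathbf 1\to S_{l+a}\otimes S_{l+a}^*$ on the left of the part of $P$ of internal degree $l$ defines a chain map
$$f_a:P\to S\otimes X^a$$
that raises internal degree by $a$. It is $S$-linear because $S^\vee\otimes P\to X$ is $S$-balanced. Pairing $f_a$ with $S^\vee$ gives back the projection $\mathrm{pr}_a:X\to X^a$.

**Step 2: a Künneth formula.** Let $B=S\otimes S$ be the braided tensor product algebra. It is generated by two copies $x,y:U\to B$ of $U$, subject to the relations of $S$ for each copy and to $yx=(xy)\rho$.

For $S$-modules $M,N$, write $M\boxtimes N$ for the $B$-module $M\otimes N$. Here $x$ acts on $M$, while $y$ is braided past $M$ and acts on $N$. For a complex $Z$ of objects there is a $B$-linear isomorphism
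$$\tau=1\otimes c_{N,Z}^{-1}:(M\otimes Z)\boxtimes N\to(M\boxtimes N)\otimes Z.$$

The complex $Q=P\boxtimes P$ is free over $B$ on $T\otimes T$. A $B$-linear chain map $F:Q\to B\otimes Z$ gives, by evaluation, a chain map $\widehat F:B^\vee\otimes_BQ\to Z$. Write
$$[F]:\mathcal H:=H(B^\vee\otimes_BQ)\to H(Z)$$
for the induced map. It depends only on the homotopy class of $F$. Define
$$f_a\times f_b=(\tau\otimes1)(f_a\otimes f_b):Q\to B\otimes X^a\otimes X^b,\qquad\kappa_{ab}=[f_a\times f_b].$$

We claim that $\kappa_{ab}:\mathcal H\to\mathcal T^a\otimes\mathcal T^b$ is an epimorphism. As an object,
$$B^\vee\otimes_BQ=S^\vee\otimes S^\vee\otimes T\otimes T=S^\vee\otimes X\otimes T.$$
Evaluate the inner copy of $S^\vee$ first, and then apply (2). This gives
$$\widehat{f_a\times f_b}=(\mathrm{pr}_a\otimes\mathrm{pr}_b)(c_{S^\vee,X}\otimes1_T).$$
So all components of the isomorphism $c_{S^\vee,X}\otimes1_T$ onto $X\otimes X$ are chain maps. It is therefore an isomorphism of complexes. The claim follows from the exactness of $\otimes$.

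**Step 3: two functors.** Let $\Gamma$ be a commutative $\Bbbk$-algebra with elements $s,t$, at least one of which is invertible. Put $B_\Gamma=B\otimes\Gamma$. By (3), the map
$$(sx+ty)(sx+ty)=s^2xx+t^2yy+st\,(xy)(1+\rho)$$
vanishes on $I$. Hence $sx+ty$ extends to an algebra map $\iota:S\to B_\Gamma$. Let
$$\operatorname{Ind}M=B_\Gamma\otimes_{S}M$$
denote induction along $\iota$.

If $s$ is invertible, the product of $y:S\to B$ and $\iota$ gives an isomorphism $S\otimes S\otimes\Gamma\to B_\Gamma$. Indeed, this map is triangular with respect to the $x$-degree, and its diagonal entries are powers of $s$ times braidings. If $t$ is invertible, the same holds for the product of $x$ and $\iota$. In either case $\operatorname{Ind}M\cong S\otimes M\otimes\Gamma$ as objects, naturally in $M$. In particular, $\operatorname{Ind}\varepsilon$ is a homotopy equivalence of underlying complexes.

Next let $M$ be a graded $S$-module, with action $\mu:U\otimes M\to M$. Define $\Phi M=M\otimes\Gamma$, where on $M_l\otimes\Gamma$
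$$x\ \text{ acts by }\ t\mu,\qquad y\ \text{ acts by }\ -sq^l\mu.$$
This is a $B_\Gamma$-module: by (3), both $yx$ and $(xy)\rho$ act as $-stq^{l+1}\mu(1\otimes\mu)$. The construction is functorial for degree-preserving maps.

The map $sx+ty$ annihilates the unit in $\Phi S$. We obtain a $B_\Gamma$-linear map
$$\operatorname{Ind}\mathbf 1\to\Phi S.\tag{5}$$
Under the identification $\operatorname{Ind}\mathbf 1\cong S\otimes\Gamma$, it is multiplication in degree $l$ by $s^l\gamma_l$ in the first case above, and by $t^l$ in the second. So (5) is an isomorphism.

**Step 4: a family of maps.** We use the usual lifting property. Suppose that a $B$-linear chain map $\pi:M\to N$ is a homotopy equivalence of underlying complexes. Then every $B$-linear chain map $Q\to N$ lifts through $\pi$ up to homotopy, and the lift is unique up to homotopy. Indeed, $Q$ is a nonnegative complex of free modules and the cone of $\pi$ is contractible as a complex of objects. By induction on degree, every map from a shift of $Q$ to the cone is therefore null-homotopic.

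Fix $a,b$. Let $P'$ be $P$ with internal degrees raised by $b$, so that $f_b:P'\to S\otimes X^b$ preserves degrees. Using (5), consider the diagram of complexes of $B$-modules
$$Q\longrightarrow\mathbf 1\otimes\Gamma\xleftarrow{\ \varepsilon\ }\Phi P'\xrightarrow{\ \Phi f_b\ }\Phi S\otimes X^b\xleftarrow{\ \operatorname{Ind}\varepsilon\otimes1\ }\operatorname{Ind}P\otimes X^b\xrightarrow{\ \operatorname{Ind}f_a\otimes1\ }B\otimes X^a\otimes X^b\otimes\Gamma.\tag{6}$$
The first arrow is the augmentation tensored with $1\in\Gamma$. Lift successively through the two backward arrows. This gives a map $F$ from $Q$ to the last term, unique up to homotopy. Hence we get a well-defined map
$$\delta_\Gamma=[F]:\mathcal H\to\mathcal T^a\otimes\mathcal T^b\otimes\Gamma.$$
By uniqueness, $\delta_\Gamma$ is compatible with homomorphisms of triples $(\Gamma,s,t)$.

Take $\Gamma=\Bbbk[s^{\pm1},t]$ or $\Bbbk[s,t^{\pm1}]$, graded by total degree. Introduce a *weight* grading on (6) as follows:

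* $B$, $Q$, $X^a$ and $X^b$ have weight $0$, and $\Gamma_w$ has weight $w$;
* in $\Phi M$, the summand $M_l\otimes\Gamma_w$ has weight $w-l$;
* in $\operatorname{Ind}M$, the image of $B\otimes\Gamma_w\otimes M_l$ has weight $w+l$.

The last rule is consistent because $sx+ty$ has weight $1$. The actions of $B$, the differentials and the map (5) preserve weights. The five arrows of (6) have weights $0,b,0,0,a$ respectively. The lifts can thus be chosen homogeneous, and $F$ has weight $a-b$.

The two maps $\delta_\Gamma$ agree over $\Bbbk[s^{\pm1},t^{\pm1}]$. Since $\Bbbk[s^{\pm1},t]\cap\Bbbk[s,t^{\pm1}]=\Bbbk[s,t]$, both come from a single map
$$\mathcal H\to\mathcal T^a\otimes\mathcal T^b\otimes\Bbbk[s,t]_{a-b}.$$
Let $\delta_{1,0}$ and $\delta_{0,1}$ be the maps for $\Gamma=\Bbbk$ with $(s,t)=(1,0)$ and $(0,1)$. We conclude that
$$\delta_{1,0}=0\quad\text{if }a<b,\qquad\qquad\delta_{1,0}=\delta_{0,1}\quad\text{if }a=b.\tag{7}$$

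**Step 5: the two special values.** Let $(s,t)=(0,1)$. Then $\operatorname{Ind}M=S\boxtimes M$ and $\Phi M=M\boxtimes\mathbf 1$. The two lifts in (6) can be taken to be $1\otimes\varepsilon$ and $\tau(f_b\otimes1)$. By naturality and the hexagon identity,
$$F=(1_S\otimes c_{S\otimes X^a,X^b}^{-1})(f_b\otimes f_a)=(1_B\otimes c_{X^a,X^b}^{-1})(f_b\times f_a).$$
Hence
$$\delta_{0,1}=c_{\mathcal T^a,\mathcal T^b}^{-1}\,\kappa_{ba}.\tag{8}$$

Now let $(s,t)=(1,0)$. The inclusion $M\otimes S_0\subset M\boxtimes S$ induces an isomorphism $\operatorname{Ind}M\cong M\boxtimes S$. Under it, $\operatorname{Ind}f_a$ becomes $\tau(f_a\otimes1)$.

Multiplication by $\gamma_l$ on $M_l$ is a natural $B$-linear isomorphism $\mathbf 1\boxtimes M\to\Phi M$. For $M=S$ it is (5). Under it, the arrow $\varepsilon:\Phi P'\to\mathbf 1$ becomes $\gamma_b\varepsilon$, since the generator of $P'_0$ has degree $b$. The two lifts can therefore be taken to be $\gamma_b^{-1}(\varepsilon\otimes1)$ and $\gamma_b^{-1}(1\otimes f_b)$. Thus $F=\gamma_b^{-1}f_a\times f_b$, and
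$$\delta_{1,0}=\gamma_b^{-1}\kappa_{ab}.\tag{9}$$

**Step 6: conclusion.** By (7), (9) and Step 2, we have $\mathcal T^a\otimes\mathcal T^b=0$ whenever $a<b$. So $\mathcal T=\mathcal T^a$ for a single $a$.

Taking $b=a$ in (7)–(9), we find that the braiding of $\mathcal T$ with itself, including the homological sign, is the scalar $\gamma_a$. This braiding sends $\mathcal T_p\otimes\mathcal T_{p'}$ to $\mathcal T_{p'}\otimes\mathcal T_p$. Hence only one homological degree $m$ occurs, and the self-braiding without the sign is $(-1)^m\gamma_a$.

Let $W\subset\mathcal T$ be a nonzero subobject of finite length. Then $c_{W,W}$ is a nonzero scalar. Take $Z=W$ in (1) and contract the first factor with $W^*$. This shows that the isomorphism $c_{W^*,W}$ is a scalar multiple of $\mathrm{db}\circ\mathrm{ev}$. So $\mathrm{ev}:W^*\otimes W\to\mathbf 1$ is a monomorphism, and hence an isomorphism. Thus $W$ is invertible, and in particular simple. Since $\mathcal T$ is the directed union of such subobjects, $\mathcal T=W$. ∎

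## 5. Proofs of Theorems C and A

**Lemma 3.** *The augmentation ideal $S_+$ acts by zero on $H(L)$.*

*Proof.* We use the braided form of the classical Koszul homotopy. Consider the shuffle operator (compare [S3, Lemma 2.1])
$$\sigma_j=\sum_{h=0}^j(-q)^{-h}\rho_h\cdots\rho_1\quad\text{on }U^{\otimes(j+1)}.$$
It maps $U\otimes\Upsilon_j$ into $\Upsilon_{j+1}$. To see this, fix adjacent positions $i,i+1$. The sum of the terms $h=i-1$ and $h=i$ has image in $\operatorname{Im}(\rho_i-q)$, hence lies in $I$ in these positions. The terms with $h<i-1$ do not move these positions. For $h>i$, naturality of the braiding carries the copy of $I$ in positions $i+1,i+2$ to positions $i,i+1$.

Define
$$\eta=(1\otimes\sigma_j)(q^{-l}c_{U,S_l}\otimes1):U\otimes S_l\otimes\Upsilon_j\to S_l\otimes\Upsilon_{j+1}.$$
By (3), the map $q^{-l}c_{U,S_l}$ followed by multiplication is the multiplication $U\otimes S_l\to S_{l+1}$. The recursion $\sigma_j=1-q^{-1}(1\otimes\sigma_{j-1})\rho_1$ now gives
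$$\partial\eta=\mu-\eta(1\otimes\partial),$$
where $\mu:U\otimes L\to L$ is the action. So $\mu$ is null-homotopic. ∎

*Proof of Theorem C.* The complex $S^\vee\otimes_SL$ has terms $S_l^*\otimes\Upsilon_j=(K^{j,l})^*$ and differential $d^*$. Its homology in homological degree $j$ and internal degree $j-l$ is therefore $H^{j,l}(K)^*$.

Consider the first-quadrant bar double complex $S^\vee\otimes S_+^{\otimes p}\otimes L_j$, where $L_j=S\otimes\Upsilon_j$. Each $L_j$ is free, so the total homology is $H(S^\vee\otimes_SL)$. By Lemma 3, the other spectral sequence is
$$E^2_{p,j}=\operatorname{Tor}_p^S(S^\vee,H_j(L))=\mathcal T_p\otimes H_j(L)\ \Longrightarrow\ H_{p+j}(S^\vee\otimes_SL).$$

The limit is nonzero by Proposition 1, so $\mathcal T\neq0$. By Proposition 2, $\mathcal T$ is invertible and lies in homological degree $m$ and internal degree $-a$. Put $n=m+a$. The spectral sequence has a single nonzero column. Since $H_{j,l}(L)$ has internal degree $j+l$, comparing degrees gives
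$$H^{j,l}(K)^*\cong\mathcal T\otimes H_{j-m,\,n-l}(L).$$
Left and right duals are isomorphic in a braided category, so this is the asserted formula. Because $H_{0,0}(L)=\mathbf 1$, we have $H^{m,n}(K)\cong D\ne0$, and so $n\ge0$. The self-braiding of $D$ is
$$(-1)^m\gamma_{n-m}=(-1)^nq^{(m-n)(m-n+1)/2}.$$
As $K^{j,l}=0$ for $l<0$, the formula also shows that
$$H_{j,l}(L)=0\qquad\text{for }l>n.\tag{10}$$

We now exchange the roles of the two algebras. Let $\mathcal C'$ be the category of finitely supported $\mathbb Z$-graded objects of $\mathcal C$, with the braiding between degrees $u$ and $v$ multiplied by $(-q)^{-uv}$. Let $U'$ be $V$ placed in degree one. Its self-braiding is $\rho'=-q^{-1}R$, and $I'=J$ satisfies (3) with parameter $q^{-1}$. Condition (G) is unchanged. The corresponding algebra $S'$ is $\Lambda$. By what we have proved, $\operatorname{Tor}^\Lambda(\Lambda^\vee,\mathbf 1)$ is invertible.

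Priddy's complex $L'$ has terms $\Lambda_j\otimes\Upsilon'_l$, where $(\Upsilon'_l)^*=S_l$, and its graded dual is $L$. Applying (10) to $L'$ gives an integer $n'$ such that $H_{j,l}(L)=0$ for $j>n'$. Together with (10), this shows that $H(L)$ has finite length. Hence so does $H(K)$. ∎

*Proof of Theorem A.* Apply Theorem C to the category of finite-dimensional $H_R$-comodules. Condition (G) holds because $(\dim V)^{2r}<r!$ for large $r$. The graded space $\operatorname{Ext}_S(\Bbbk,S)$ is the graded dual of $\operatorname{Tor}^S(S^\vee,\Bbbk)$, and likewise for $\Lambda$. This proves parts 1 and 2 and the finiteness in part 3. The series $P_S(t)P_\Lambda(-t)$ is the graded Euler characteristic of $L$, so it is a polynomial. Finally, part 2 gives $\dim H(K)=\dim H(L)$, and the latter equals $1$ exactly when $\Lambda$ is Koszul. ∎

## 6. Proof of Theorem B

This section is independent of §§2–5. The construction couples a familiar non-closed two-dimensional solution of the braid equation (compare [S1, §3]) with a Temperley–Lieb operator of the kind used in [G].

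### Definition

Let $X,Y,Z$ now denote the Pauli matrices on $\Bbbk^2$. They anticommute, have square $1$, and satisfy $XY=iZ$, $YZ=iX$, $ZX=iY$. Put $\lambda=1-i$, so that $\lambda^2=-2i$. On $\Bbbk^2\otimes\Bbbk^2$ define
$$A=iZ\otimes X,\qquad p=\tfrac12(1+X\otimes Z),\qquad\nu=\lambda(1\otimes Y)p.$$
Then $A^2=-1$, $p^2=p$, $Ap=pA$ and $A\nu=-\nu A$.

Let $W$ have basis $w_1,w_2$, and put $\omega=w_1\otimes w_2+i\,w_2\otimes w_1$. Define $e\in\operatorname{End}(W\otimes W)$ by
$$e(w_1\otimes w_2)=-i\omega,\qquad e(w_2\otimes w_1)=\omega,\qquad e(w_j\otimes w_j)=0.$$
For an operator on two tensor factors, the subscript $j$ indicates its action in positions $j,j+1$. One checks that
$$e\omega=0,\qquad e_1(w\otimes\omega)=\omega\otimes w,\qquad e_2(\omega\otimes w)=w\otimes\omega.\tag{11}$$
Hence $e^2=0$, $e_1e_2e_1=e_1$ and $e_2e_1e_2=e_2$.

Let $V=\Bbbk^2\otimes W$, and identify $V^{\otimes r}$ with $(\Bbbk^2)^{\otimes r}\otimes W^{\otimes r}$. Operators on the first factor are extended by the identity on the second. Put
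$$G=1+A,\qquad\bar G=1-A,\qquad N=\nu\otimes e,$$
and define
$$C=G(1+N),\qquad R=-\frac{C}{1+i}.$$

### The Hecke relation

We have $NG=\bar GN$, $N^2=0$, $G\bar G=2$ and $G^2=2G-2$. Hence
$$C^2=G^2(1+N)+2N=2C-2.$$
So $C$ has eigenvalues $1\pm i$, and $(R+1)(R-i)=0$. Since $e$ is nilpotent, $C$ is block triangular with diagonal blocks $1+A$. Each eigenvalue therefore has multiplicity $8$, and
$$\dim S_2=\dim\Lambda_2=8.$$

### The braid relation

Subscripts on Pauli matrices denote single positions. Thus $A_1=iZ_1X_2$, $A_2=iZ_2X_3$, $\nu_1=\lambda Y_2p_1$ and $\nu_2=\lambda Y_3p_2$. The operators $A_1$ and $A_2$ anticommute. The operator $\nu_1$ anticommutes with both of them, while $\nu_2$ commutes with $A_1$ and anticommutes with $A_2$.

Since $X_1Z_2$ and $X_2Z_3$ anticommute, we have
$$(1-p_1)(1-p_2)p_1=-\tfrac12X_2Z_3p_1,\qquad p_2p_1p_2=\tfrac12p_2.$$
It follows that
$$\nu_1\nu_2\nu_1=\lambda^3Y_3(1-p_1)(1-p_2)p_1=-\lambda X_2X_3p_1=-A_2\nu_1,$$
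$$\nu_2\nu_1\nu_2=\lambda^3Y_2p_2p_1p_2=-i\lambda Y_2p_2=A_2\nu_2.$$
The last equality uses $p_2=X_2Z_3p_2$. Therefore
$$N_1N_2N_1=-A_2N_1,\qquad N_2N_1N_2=A_2N_2.\tag{12}$$

From $A_j^2=-1$ and $A_1A_2=-A_2A_1$ we get
$$\alpha:=G_1G_2G_1=G_2G_1G_2=2(A_1+A_2),$$
$$\beta:=G_1\bar G_2\bar G_1=G_2G_1\bar G_2=2(1-A_1A_2).$$
In particular $\beta A_2=\alpha$ and $\alpha A_2=-\beta$. Expand both sides of the braid relation and move every $N_j$ to the right:
$$C_1C_2C_1=\alpha(1+N_1+N_2+N_2N_1)+\beta(N_1+N_1N_2+N_1N_2N_1),$$
$$C_2C_1C_2=\alpha(1+N_2+N_2N_1+N_2N_1N_2)+\beta(N_1+N_2+N_1N_2).$$
By (12), their difference is $(\alpha-\beta A_2)N_1-(\alpha A_2+\beta)N_2=0$.

### Closedness

In terms of matrix units,
$$e=-iE_{11}\otimes E_{22}+E_{12}\otimes E_{21}+E_{21}\otimes E_{12}+iE_{22}\otimes E_{11}.$$
This is a nondegenerate tensor in $\operatorname{End}W\otimes\operatorname{End}W$. Let $\mathsf e$ and $\mathsf u$ be the $4\times4$ coefficient matrices of the tensors $\frac\lambda2e$ and $1\otimes1$. Then $\mathsf e$ is invertible. We have
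$$(1+A)\nu=\tfrac\lambda2\,(1\otimes Y-iY\otimes1+iX\otimes X-Z\otimes Z).$$
Use the basis $1,Y,X,Z$ of $\operatorname{End}\Bbbk^2$. The coefficient matrix of $C\in\operatorname{End}V\otimes\operatorname{End}V$ is then
$$\begin{pmatrix}\mathsf u&\mathsf e&0&0\\-i\mathsf e&0&0&0\\0&0&i\mathsf e&0\\0&0&i\mathsf u&-\mathsf e\end{pmatrix}.$$
This matrix is invertible, so $R$ is closed.

### Degree three

The space $S_3$ is dual to the common eigenspace of $C_1$ and $C_2$ on $V^{\otimes3}$ for the eigenvalue $\lambda=1-i$. We show that this eigenspace has dimension at most $4$.

Put $W'=\omega\otimes W+W\otimes\omega$. This sum is direct by (11). Modulo $(\Bbbk^2)^{\otimes3}\otimes W'$, the operator $C_j$ acts as $G_j$. The operators $G_1,G_2$ have no common eigenvector, because $A_1,A_2$ are invertible and anticommute. So every common eigenvector of $C_1,C_2$ lies in $(\Bbbk^2)^{\otimes3}\otimes W'$.

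According to the two summands of $W'$, write such a vector as a pair $(v,w)$ with $v,w\in(\Bbbk^2)^{\otimes3}\otimes W$. By (11), the eigenvalue equations include
$$G_1w=\lambda w,\qquad G_2v=\lambda v,\qquad(G_1-\lambda)v=-G_1\nu_1w,\qquad(G_2-\lambda)w=-G_2\nu_2v.$$
Suppose that $p_1w=0$. Then $\nu_1w=0$, so $G_1v=G_2v=\lambda v$, which forces $v=0$. In turn $G_1w=G_2w=\lambda w$, which forces $w=0$.

Thus the map $(v,w)\mapsto p_1w$ is injective on the common eigenspace. Its image lies in the joint eigenspace $\{p_1=1,\ G_1=\lambda\}$ of $(\Bbbk^2)^{\otimes3}\otimes W$. That space has dimension $4$, because $X\otimes Z$ and $Z\otimes X$ have one-dimensional joint eigenspaces on $\Bbbk^2\otimes\Bbbk^2$. Hence $\dim S_3\le4$.

The subspaces $I\otimes U$ and $U\otimes I$ of the $64$-dimensional space $U^{\otimes3}$ both have dimension $32$. The dimension of their intersection therefore equals the codimension of their sum:
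$$\dim\Lambda_3=\dim\Upsilon_3=\dim S_3\le4.$$

### Conclusion

Consider the two sequences
$$K^{1,1}\to K^{2,2}\to K^{3,3},\qquad L_{3,1}\to L_{2,2}\to L_{1,3}.$$
In each, the middle term has dimension $64$ and each outer term has dimension at most $16$. So both $H^{2,2}(K)$ and $H_{2,2}(L)$ have dimension at least $32$. In particular $\Lambda$ is not Koszul. By [S1, Thm. 3.1], the closed Hecke symmetry $R$ violates the one-dimensional source condition. ∎
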